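\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\seq}{\subseteq}
\newcommand{\smd}{\mathbin{\triangle}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\xbar}{\bar{x}}
\newcommand{\tn}[1]{\|#1\|_{\T}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Var}{Var}

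\title[Optimal bounds for NIP arithmetic regularity]{Optimal bounds for NIP arithmetic regularity in finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a subset of a finite group whose left translates have VC-dimension less than $k$. Conant, Pillay, and Terry proved that, up to an error $\epsilon$, such a set is controlled by a Bohr neighborhood in a normal subgroup, with index, rank, and inverse width at most an ineffective quantity $n(k,\epsilon)$. We determine the optimal bound: for $k\geq 4$ and $\epsilon\leq 2^{-Ck}$, the least possible $\log n(k,\epsilon)$ is $k2^k\epsilon^{-2}\log(1/\epsilon)$, up to absolute constant factors. The rank can be bounded independently of $\epsilon$, and the width is polynomial in $\epsilon$. If normality is dropped then the index is polynomial as well. With normality, exponential index is needed even in groups of exponent $4$, which disproves a conjecture of Alon, Fox, and Zhao. The main upper bound combines representation theory with a variance inequality of Haussler and the geometric Brascamp--Lieb inequality.
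\end{abstract}

\maketitle

\section{Introduction and statement of results}

Green's arithmetic regularity lemma \cite{Green} applies to every subset of a finite abelian group, at the price of tower-type bounds. Much more can be said about sets whose translates have bounded VC-dimension. Alon, Fox, and Zhao \cite{AFZ} showed that in abelian groups of bounded exponent these sets are close to unions of cosets of a subgroup of polynomial index. Sisask \cite{Sisask} gave efficient bounds in all finite abelian groups, using Bohr sets. For arbitrary finite groups the corresponding theorem is due to Conant, Pillay, and Terry \cite{CPT}, whose proof uses ultraproducts and gives no bounds. In this paper we find the optimal bound in their theorem.

Let $G$ be a finite group. A set $A\seq G$ is \textbf{$k$-NIP} if $\{gA:g\in G\}$ has VC-dimension less than $k$. For $z\in\T^r=(\R/\Z)^r$, let $\tn{z}$ be the largest distance from a coordinate of $z$ to $0$. A \textbf{$(\delta,r)$-Bohr neighborhood} in a group $H$ is a set $\{h\in H:\tn{\tau(h)}<\delta\}$, where $\tau\colon H\to\T^r$ is a homomorphism. We call $r\geq 0$ its rank and $\delta$ its width.

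\begin{theorem}[{\cite[Theorem 5.7]{CPT}}]\label{thm:CPT}
Given $k\geq 1$ and $\epsilon>0$, some integer $n$ has the following property. Every $k$-NIP subset $A$ of a finite group $G$ admits a normal subgroup $H$ of index $m\leq n$, a $(\delta,r)$-Bohr neighborhood $B$ in $H$ with $r\leq n$ and $1/n\leq\delta\leq 1$, and a set $Z$ of size less than $\epsilon|G|$, such that:
\begin{enumerate}[$(i)$]
\item \textnormal{(structure)} $|(A\smd D)\setminus Z|<\epsilon|B|$ for some union $D$ of at most $m(2/\delta)^r$ translates of $B$;
\item \textnormal{(regularity)} $\min\{|gB\cap A|,|gB\setminus A|\}<\epsilon|B|$ for all $g\in G\setminus Z$.
\end{enumerate}
In addition, $H$ and $Z$ are Boolean combinations of sets $gAh$, and $H=G$ when $G$ is abelian.
\end{theorem}

We write $n(k,\epsilon)$ for the least such $n$. Conant and Terry \cite{CT} gave a simpler, but still ineffective, proof of Theorem \ref{thm:CPT}. They also obtained polynomial dependence on $\epsilon$ in a variant where $B$ is replaced by a coset nilprogression. For groups of exponent $q$, Conant \cite{Conant} had earlier approximated $A$ within $\eta|G|$ by cosets of a subgroup of polynomial index. Intersecting its conjugates gives a normal subgroup of index $\exp(O_{k,q}(\eta^{-k}))$, with an ineffective constant.

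Throughout, $C$ and $c$ are positive absolute constants, which may change from line to line. Our main result is as follows.

\begin{theorem}\label{thm:sharp}
For all $k\geq 4$ and $0<\epsilon\leq 1/5$,
\[
c\,\frac{2^k}{\epsilon^2}\log\frac{2^k}{\epsilon}\ \leq\ \log n(k,\epsilon)\ \leq\ C\,\frac{k2^k}{\epsilon^2}\log\frac{2^k}{\epsilon}.
\]
If $\epsilon\leq 2^{-Ck}$ then the upper bound is attained. That is, with absolute implied constants,
\[
\log n(k,\epsilon)=\Theta\big(k2^k\epsilon^{-2}\log(1/\epsilon)\big).
\]
\end{theorem}

Note that the power of $\epsilon$ does not depend on $k$. The upper bound comes from a finer statement, which shows that only the index of $H$ has to be large. Given integers $d,d_*\geq 1$, say that $A$ has \textbf{VC-dimensions at most $(d,d_*)$} if its left translates have VC-dimension at most $d$ and its right translates have VC-dimension at most $d_*$. These two families are dual, so a $k$-NIP set has VC-dimensions at most $(k,2^k)$ by \cite{Assouad}.

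\begin{theorem}\label{thm:main}
Let $G$ be a finite group, and let $A\seq G$ have VC-dimensions at most $(d,d_*)$. Fix $0<\eta\leq 1/2$ and set $M=dd_*/\eta$. Then there are
\begin{enumerate}[\hspace{5pt}$\ast$]
\item a normal subgroup $H\leq G$ of index $m\leq M^{CM}$, and
\item a $(\delta,r)$-Bohr neighborhood $B$ in $H$, with $r<4d_*$ and $(\eta/d_*)^C\leq\delta\leq 1$,
\end{enumerate}
for which the following hold.
\begin{enumerate}[$(i)$]
\item \textnormal{(structure)} $|A\smd D|\leq\eta|G|$ for some union $D$ of at most $m(2/\delta)^r$ left translates of $B$.
\item \textnormal{(regularity)} For each $\epsilon>0$, all but at most $(\eta/\epsilon)|G|$ elements $g\in G$ satisfy $\min\{|gB\cap A|,|gB\setminus A|\}<\epsilon|B|$.
\item \textnormal{(invariance)} $|Ab\smd A|\leq\eta|G|$ for all $b\in B$.
\end{enumerate}
\end{theorem}

We say that a $(\delta,r)$-Bohr neighborhood $B$ in a subgroup of index $m$ \textbf{$\eta$-regularizes} $A$ if $(i)$, $(ii)$, and $(iii)$ hold. A subgroup is regarded as a Bohr neighborhood of rank $0$ in itself.

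Alon, Fox, and Zhao \cite[Section 5]{AFZ} conjectured that in groups of bounded exponent, $(i)$ holds for a normal subgroup of index polynomial in $1/\eta$. A simple example shows that this is false, and that our bound is correct up to a logarithm in the exponent.

\begin{theorem}\label{thm:exp}$~$
\begin{enumerate}[$(a)$]
\item In the setting of Theorem \ref{thm:main}, if $G$ has exponent $q$ then some normal subgroup of index at most $(qM)^{CM}$ $\eta$-regularizes $A$.
\item For every $0<\eta\leq 1/8$ there are a finite group $G$ of exponent $4$ and a set $A\seq G$, with VC-dimensions at most $(1,1)$, such that $|A\smd D|>\eta|G|$ whenever $D$ is a union of cosets of a normal subgroup of index less than $2^{1/(8\eta)}$.
\end{enumerate}
\end{theorem}

Finally, normality is the only obstacle to polynomial bounds. Thus, for finite groups, the coset nilprogressions of \cite{CT} can be replaced by Bohr neighborhoods.

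\begin{theorem}\label{thm:poly}
In the setting of Theorem \ref{thm:main}, there are
\begin{enumerate}[\hspace{5pt}$\ast$]
\item a subgroup $H\leq G$ of index $O_{d_*}(\eta^{-Cd_*})$, and
\item a $(\delta,r)$-Bohr neighborhood $B$ in $H$, with $r<4d_*$ and $(\eta/d_*)^C\leq\delta\leq 1$,
\end{enumerate}
such that $B$ $\eta$-regularizes $A$. In particular, $|B|\geq\Omega_{d_*}(\eta^{Cd_*})|G|$.
\end{theorem}

The rank and the last exponent are optimal up to absolute constant factors (Remark \ref{rem:box}). The constant depending on $d_*$ comes from the Breuillard--Green--Tao theorem \cite{BGT} and is ineffective. All constants in Theorems \ref{thm:sharp}--\ref{thm:exp} are effective. We leave open the factor of $k$ in Theorem \ref{thm:sharp} when $\epsilon>2^{-Ck}$, and the logarithm in Theorem \ref{thm:exp}.

As in \cite{AFZ,Conant,CT,Sisask}, we look for a structured set of elements that almost stabilize $A$. The main new step is Theorem \ref{thm:key}, which finds a family of representations that carries most of the Fourier weight of $A$ and is close to the identity on a proportion $M^{-CM}$ of the group. By an inequality of Haussler, $O(d/\eta)$ random right translates of $A$ generate an algebra of functions that captures, on average, half of each relevant representation. Nearly fixing one translate costs $O(d_*\log M)$ bits. It remains to pass from a random half of a representation to all of it. Repeated sampling would lose a logarithm here, and we use the Brascamp--Lieb inequality instead.

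Section \ref{sec:exp} contains this argument and the proof of Theorem \ref{thm:exp}. In Section \ref{sec:Bohr} we construct Bohr neighborhoods of bounded rank, and in Section \ref{sec:gen} we prove Theorem \ref{thm:main} and the upper bound in Theorem \ref{thm:sharp}. The lower bounds are in Section \ref{sec:lower}, and Theorem \ref{thm:poly} is proved in Section \ref{sec:poly}.

\section{Preliminaries}

\subsection{Notation}
Except in the examples, we fix a finite group $G$ and a set $A\seq G$ with VC-dimensions at most $(d,d_*)$, and we put $f=1_A$. The uniform probability measure on a subgroup $K\leq G$ is $\mu_K$, and $\mu=\mu_G$. Norms of functions on $G$ are taken with respect to $\mu$. Representations are complex and unitary, and $R$ is the right regular representation, $R_g\psi(y)=\psi(yg)$. Define
\[
\ell(g)=\mu(Ag\smd A)=\|R_gf-f\|_1=\|R_gf-f\|_2^2,\qquad S_x=\{g\in G:\ell(g)\leq x\}.
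\]
If $B\seq S_\eta$, then
\begin{equation}\label{eq:avg}
\E_{g\in G}\min\{|gB\cap A|,|gB\setminus A|\}\leq\sum_{b\in B}\E_{g\in G}|f(gb)-f(g)|\leq\eta|B|.
\end{equation}
So $(iii)$ implies $(ii)$ in Theorem \ref{thm:main}, by Markov's inequality.

The \textbf{weight} $w_\rho$ of an irreducible representation $\rho$ of $K\leq G$ is the squared norm of the projection of $f$ to the $\rho$-isotypic component of $R|_K$. For each $K$ the weights sum to $\mu(A)\leq 1$.

\subsection{VC-dimension}
We need two results of Haussler.

\begin{fact}[\cite{Haussler}]\label{fact:H}
Let $\mathcal F$ be a family of subsets of $[n]=\{1,\ldots,n\}$ with VC-dimension at most $d$, where $d\geq 1$.
\begin{enumerate}[$(a)$]
\item If $0<x\leq 1$ and $|U\smd V|>xn$ for all distinct $U,V\in\mathcal F$, then $|\mathcal F|\leq(30/x)^d$.
\item If $(\omega_1,\ldots,\omega_n)$ is the indicator vector of a random member of $\mathcal F$, with any distribution, then $\sum_i\E\Var(\omega_i\mid(\omega_j)_{j\neq i})\leq d$.
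\end{enumerate}
\end{fact}

The function $\ell(g^{-1}h)=\mu(Ag^{-1}\smd Ah^{-1})$ is a left-invariant pseudometric on $G$. Call a set \textbf{$x$-separated} if distinct points of it are at distance greater than $x$. For $0<x\leq 1$, such a set has size at most $(30/x)^{d_*}$. By considering a maximal separated set, as in \cite[Lemma 2.2]{AFZ}, we get
\begin{equation}\label{eq:ball}
\mu_K(S_x\cap K)\geq(x/30)^{d_*}\qquad(K\leq G,\ 0<x\leq 1).
\end{equation}
In the same way, $G$ can be partitioned into at most $(60/x)^{d_*}$ sets of diameter at most $x$.

\subsection{Length functions}
A \textbf{length function} on a group $K$ is a map $\lambda\colon K\to[0,\infty)$ with $\lambda(1)=0$, $\lambda(g^{-1})=\lambda(g)$, and $\lambda(gh)\leq\lambda(g)+\lambda(h)$. For example, $\ell$ is a length function.

\begin{lemma}\label{lem:smooth}
Let $\lambda$ be a length function on a finite group $K$. Suppose $a,b\geq 1$ and $\mu_K(\lambda\leq x)\geq(x/a)^b$ for all $0<x\leq 1$. Given $0<\xi\leq 1$, set $s=4ab^2/\xi^2$, and let $\nu$ be the probability measure on $K$ proportional to $e^{-s\lambda}$.
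\begin{enumerate}[$(a)$]
\item $\E_\nu\lambda\leq\xi$.
\item $\nu(g^{-1}h)\geq e^{-s\lambda(g)}\nu(h)$ for all $g,h\in K$.
\item For any representation $\rho$ of $K$, the operator $\rho(\nu)=\sum_h\nu(h)\rho(h)$ is a self-adjoint contraction. If $v$ is a unit eigenvector with eigenvalue at least $1/2$, then $\|\rho(g)v-v\|\leq 4s\lambda(g)$ for all $g\in K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Taking $x=1/s$ gives $\E_{\mu_K}e^{-s\lambda}\geq e^{-1}(as)^{-b}$. The reciprocal of the left side is $\E_\nu e^{s\lambda}$. By Jensen's inequality,
\[
s\,\E_\nu\lambda\leq 1+b\log(as)\leq 2b\sqrt{as}=s\xi.
\]
Part $(b)$ is the triangle inequality. It implies $\sum_h|\nu(g^{-1}h)-\nu(h)|\leq 2s\lambda(g)$, and hence $\|(\rho(g)-1)\rho(\nu)\|_{\op}\leq 2s\lambda(g)$. Since $\nu$ is symmetric, $(c)$ follows.
\end{proof}

\begin{definition}
An irreducible representation $\rho$ of $K\leq G$ is \textbf{$t$-Lipschitz} if there is a unit vector $v$ such that $\|\rho(g)v-v\|\leq t\ell(g)$ for all $g\in K$.
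\end{definition}

\begin{corollary}\label{cor:Lip}
Let $K\leq G$, $0<\xi\leq 1$, and $t=480d_*^2/\xi^2$. The irreducible representations of $K$ that are not $t$-Lipschitz have total weight at most $\xi$.
\end{corollary}
\begin{proof}
Apply Lemma \ref{lem:smooth} to $\ell|_K$, using \eqref{eq:ball}, so that $4s=t$. The operator $1-R(\nu)$ is positive semidefinite, and is at least $1/2$ on the isotypic components in question. On the other hand, $\langle(1-R(\nu))f,f\rangle=\frac12\E_\nu\ell\leq\xi/2$.
\end{proof}

\subsection{A projection inequality}
The next fact is the geometric Brascamp--Lieb inequality of Ball and Barthe (see \cite{Barthe} or \cite[Proposition 2.8]{BCCT}).

\begin{fact}\label{fact:BL}
Let $P_1,\ldots,P_n$ be orthogonal projections on a Euclidean space $V$, and suppose $\sum c_iP_i=1$ with $c_i>0$. Then, for integrable $h_i\colon P_iV\to[0,\infty)$,
\[
\int_V\prod_i h_i(P_iy)^{c_i}\,dy\leq\prod_i\Big(\int_{P_iV}h_i\Big)^{c_i}.
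\]
\end{fact}

We use it through the following lemma. The proof amounts to the entropy form of the inequality \cite{CCE}, combined with mutual information estimates of the kind in \cite{HO}. What matters is that $\dim V$ does not appear.

\begin{lemma}\label{lem:BL}
Let $P$ be a random orthogonal projection on a Euclidean space $V$, taking finitely many values, with $\E P=\frac12$. Let $X,X'$ be identically distributed, finitely supported random vectors in $V$, with $P,X,X'$ independent. Then
\[
\log\E\, e^{-\|X-X'\|^2/8}\geq 2\,\E_{P,X}\log\E_{X'}e^{-\|P(X-X')\|^2/2}.
\]
\end{lemma}
\begin{proof}
Let $P$ take the value $P_i$ with probability $c_i/2$. Let $\gamma$ and $\gamma_i$ be the standard Gaussian densities on $V$ and $P_iV$. Since $\sum c_iP_i=1$, we have $\gamma(y)=\prod\gamma_i(P_iy)^{c_i}$. Define
\[
p(y)=\prod_i\big(\E_{X'}\gamma_i(P_i(y-X'))\big)^{c_i},\qquad u(y)=\E_{X'}\sqrt{\gamma(y-X')}.
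\]
Then $\int p\leq 1$ by Fact \ref{fact:BL}, and $\int u^2=\E\, e^{-\|X-X'\|^2/8}$. Let $Z$ be an independent standard Gaussian vector, and put $Y=X+Z$. We have
\[
\log\frac{p(Y)}{\gamma(Z)}=\sum_ic_i\log\E_{X'}\exp\big(-\tfrac12\|P_i(X-X')\|^2-\langle P_i(X-X'),Z\rangle\big).
\]
This is convex in $Z$. By Jensen's inequality, its expectation is at least the right side of the inequality in the lemma. Now write
\[
\frac{p(Y)}{\gamma(Z)}=\frac{p(Y)}{u(Y)\sqrt{\gamma(Z)}}\cdot\frac{u(Y)}{\sqrt{\gamma(Z)}}.
\]
The two factors have expectations $\int p$ and $\int u^2$. Applying Jensen's inequality to the logarithm of each gives $\E\log(p(Y)/\gamma(Z))\leq\log\int u^2$.
\end{proof}

\section{Structure and regularity: the bounded exponent case}\label{sec:exp}

The following theorem holds in every finite group and is the source of our bounds for normal subgroups. In bounded exponent it gives the result at once.

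\begin{theorem}\label{thm:key}
Fix $0<\xi\leq 1/2$ and set $M=dd_*/\xi$. There is a set $\cR$ of irreducible representations of $G$ with $\sum_{\rho\notin\cR}w_\rho\leq 3\xi$ such that, for every $0<\theta\leq 1$, the set
\[
U_\theta=\{g\in G:\|\rho(g)-1\|_{\op}\leq\theta\text{ for all }\rho\in\cR\}
\]
satisfies $\mu(U_\theta)\geq(\theta/M)^{CM}$.
\end{theorem}
\begin{proof}
\emph{Step 1: random partitions.} Let $N=\lceil 2d/\xi\rceil$, so $d_*N\leq 3M$. Given $\xbar\in G^N$, partition the elements $y\in G$ into cells according to the value of $(f(yx_1),\ldots,f(yx_N))$. Let $P_{\xbar}$ be the orthogonal projection of $L^2(G)$ onto the functions that are constant on cells. Its range is the unital algebra generated by the functions $R_{x_i}f$, and so $R_gP_{\xbar}R_g^{-1}=P_{g\xbar}$. Therefore $T=\E_{\xbar}P_{\xbar}$ commutes with $R$, and $0\leq T\leq 1$. It follows that
\[
\langle(1-T)f,f\rangle=\E_{x_0,\xbar}\|R_{x_0}f-P_{\xbar}R_{x_0}f\|_2^2.
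\]
For fixed $x_0,\ldots,x_N$ and uniform $y$, let $\omega_i=f(yx_i)$. The squared norm above is $\E\Var(\omega_0\mid\omega_1,\ldots,\omega_N)$. The vector $(\omega_i)$ records which $x_i$ lie in $y^{-1}A$, so Fact \ref{fact:H}$(b)$ applies to it. By symmetry of $x_0,\ldots,x_N$,
\[
\langle(1-T)f,f\rangle\leq d/(N+1)\leq\xi/2.
\]
Let $\cR_0$ be the set of $\rho$ such that $w_\rho>0$ and $T$ has an eigenvalue $\kappa_\rho\geq 1/2$ on the $\rho$-isotypic component. Then $\sum_{\rho\notin\cR_0}w_\rho\leq\xi$. For each $\rho\in\cR_0$, choose an $R$-invariant subspace $V_\rho\seq L^2(G)$, isomorphic to $\rho$, on which $T=\kappa_\rho$. Let $n_\rho$ be its dimension and $Q_\rho$ the orthogonal projection onto it.

\medskip
\emph{Step 2: random projections.} View $V=\bigoplus_{\rho\in\cR_0}\operatorname{End}(V_\rho)$ as a real Euclidean space, with the weighted Hilbert--Schmidt norm
\[
\|X\|_V^2=\sum_\rho\frac{w_\rho}{n_\rho}\|X_\rho\|_{\HS}^2.
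\]
Put $\Phi(g)=(R_g|_{V_\rho})_\rho\in V$ and $L(g)=\|\Phi(g)-1\|_V$. Then $L$ is a conjugation-invariant length function, and $L\leq 2$.

The operator $\Sigma_\rho=(2\kappa_\rho)^{-1}Q_\rho P_{\xbar}|_{V_\rho}$ satisfies $0\leq\Sigma_\rho\leq 1$ and $\E_{\xbar}\Sigma_\rho=\frac12$. For $0<u<1$, let $E_\rho$ be its spectral projection for $(u,1]$. Thus $E_\rho\leq\Sigma_\rho/u$ and $\int_0^1E_\rho\,du=\Sigma_\rho$. Define an orthogonal projection on $V$ by
\[
\Pi_{\xbar,u}(X)=(X_\rho E_\rho)_\rho.
\]
With $\xbar$ and $u$ uniform, $\Pi_{\xbar,u}$ takes finitely many values and has mean $\frac12$. We claim that
\begin{equation}\label{eq:claim}
\|\Pi_{\xbar,u}(\Phi(g)-1)\|_V^2\leq\frac4u\sum_{i=1}^N\ell(x_i^{-1}gx_i).
\end{equation}

If $(e_j)$ is an orthonormal basis of $V_\rho$, then $\sum_j|e_j(y)|^2$ does not depend on the basis. By invariance it is constant, and so equal to $n_\rho$. Hence $\|Q_\rho\psi\|_2^2\leq n_\rho\|\psi\|_1^2$ for every $\psi$. The functions $1_Y/\sqrt{\mu(Y)}$, for $Y$ a cell, form an orthonormal basis of the range of $P_{\xbar}$. Since $Q_\rho$ commutes with $R_g$ and $2\kappa_\rho\geq 1$, we obtain
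\begin{align*}
u\|(R_g-1)E_\rho\|_{\HS}^2&\leq\sum_Y\frac{\|Q_\rho(R_g-1)1_Y\|_2^2}{\mu(Y)}\\
&\leq n_\rho\sum_Y\frac{\|(R_g-1)1_Y\|_1^2}{\mu(Y)}\leq 2n_\rho\sum_Y\|(R_g-1)1_Y\|_1.
\end{align*}
The last sum is twice the probability that $y$ and $yg$ lie in different cells. The probability that $f(ygx_i)\neq f(yx_i)$ is $\ell(x_i^{-1}gx_i)$. As $\sum w_\rho\leq 1$, this proves \eqref{eq:claim}.

\medskip
\emph{Step 3: balls for $L$.} Fix $\xbar$ and $0<x\leq 1$. Partition $G$ into at most $(60/x)^{d_*}$ sets of diameter at most $x$, and classify $g\in G$ according to the parts containing $gx_1,\ldots,gx_N$. If $g$ and $h$ are in the same class, then $\ell(x_i^{-1}g^{-1}hx_i)\leq x$ for all $i$. Using a largest class, we get
\[
\mu\{g:\ell(x_i^{-1}gx_i)\leq x\text{ for all }i\}\geq(x/60)^{d_*N}.
\]
Let $\sigma\geq M$ and take $x=u/(4N\sigma^2)$. By \eqref{eq:claim},
\[
\log\E_g\exp\big(-\tfrac12\sigma^2\|\Pi_{\xbar,u}(\Phi(g)-1)\|_V^2\big)\geq-\tfrac12-d_*N\log(240N\sigma^2/u).
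\]
Now apply Lemma \ref{lem:BL} with $X=\sigma\Phi(g)$ for uniform $g$. Left multiplication by $\Phi(g)$ is an isometry of $V$ commuting with every $\Pi_{\xbar,u}$. Since $\int_0^1\log(1/u)\,du=1$, the lemma gives
\[
\log\E_g e^{-\sigma^2L(g)^2/8}\geq-1-2d_*N\big(1+\log(240N\sigma^2)\big)\geq-C_0M\log\sigma
\]
for an absolute constant $C_0\geq 1$. Given $0<z\leq 1$, choose $\sigma=16C_0M/z^2$ and put $p=\sigma^{-C_0M}\leq 1/2$. Then $e^{-\sigma^2z^2/8}=e^{-2C_0M\sigma}\leq p^2$, and therefore
\begin{equation}\label{eq:Lball}
\mu(L\leq z)\geq p-p^2\geq p^2\geq(z/M)^{CM}.
\end{equation}

\medskip
\emph{Step 4: operator norms.} By \eqref{eq:Lball}, Lemma \ref{lem:smooth} applies to $L$ and $\xi$, with $s\leq M^C$. The resulting measure $\nu$ is conjugation-invariant. By Schur's Lemma, each $\rho(\nu)$ is a real scalar $\beta_\rho\leq 1$. Let $\cR=\{\rho\in\cR_0:\beta_\rho\geq 1/2\}$. Then
\[
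\sum_{\rho\in\cR_0\setminus\cR}w_\rho\leq\sum_{\rho\in\cR_0}w_\rho(2-2\beta_\rho)=\E_\nu L^2\leq 2\xi.
\]
For $\rho\in\cR$, Lemma \ref{lem:smooth}$(c)$ applies to every unit vector, so $\|\rho(g)-1\|_{\op}\leq 4sL(g)$. Thus $U_\theta$ contains $\{L\leq\theta/(4s)\}$, and \eqref{eq:Lball} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
Part $(a)$. Apply Theorem \ref{thm:key} with $\xi=\eta/12$. A nontrivial $q$th root of unity is at distance at least $4/q$ from $1$. So $H=U_{1/q}$ equals $\bigcap_{\rho\in\cR}\ker\rho$, and is a normal subgroup of the required index. For $h\in H$ we have $\ell(h)\leq 4\sum_{\rho\notin\cR}w_\rho\leq\eta$. Let $D$ be the union of the cosets of $H$ in which $A$ has density at least $1/2$. Then \eqref{eq:avg} gives both structure and regularity.

Part $(b)$. Choose $j\geq 1$ with $2^{-j-3}<\eta\leq 2^{-j-2}$. Let $G$ be the regular wreath product $\F_2\wr\F_2^j$, which has exponent $4$. Let $A$ consist of the elements of the base group that vanish in one fixed coordinate. This is a subgroup of index $2^{j+1}$, so it has VC-dimensions at most $(1,1)$. Its conjugates intersect trivially.

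Suppose $D$ is a union of cosets of a normal subgroup $H$, and $\mu(A\smd D)\leq\eta$. For $h\in H$ we have $\mu(Ah\smd A)\leq 2\eta<2\mu(A)$, which forces $h\in A$. So $H$ is trivial, and has index $|G|\geq 2^{2^j}\geq 2^{1/(8\eta)}$.
\end{proof}

\section{Bohr neighborhoods}\label{sec:Bohr}

By a \textbf{character} of $K\leq G$ we mean a homomorphism $\chi\colon K\to\T$, identified with the representation $e^{2\pi i\chi}$. Note that $\tn{z}\leq|e^{2\pi iz}-1|\leq 2\pi\tn{z}$. For a set $\Lambda$ of characters, put $\|g\|_\Lambda=\max_{\chi\in\Lambda\cup\{0\}}\tn{\chi(g)}$. Decomposing $f$ under $R|_K$ gives
\begin{equation}\label{eq:ell}
\ell(g)\leq 4\sum_{\rho\notin\Lambda}w_\rho+4\pi\|g\|_\Lambda\qquad(g\in K).
\end{equation}

The sum of a $t$-Lipschitz and a $t'$-Lipschitz character is $(t+t')$-Lipschitz. If $t\geq 1$ and $\chi$ is $t$-Lipschitz, then $e^{2\pi i\chi}$ has real part at least $1/2$ on $S=S_{1/(2t)}\cap K$. By Bessel's inequality for $1_S$ and \eqref{eq:ball},
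\begin{equation}\label{eq:count}
\#\{t\text{-Lipschitz characters of }K\}\leq 4/\mu_K(S)\leq(240t)^{d_*}.
\end{equation}
This polynomial growth allows us to control all of these characters by $O(d_*)$ others, after passing to a subgroup.

\begin{proposition}\label{prop:rank}
Let $t\geq 2d_*$, and let $\Lambda$ be a set of $t$-Lipschitz characters of $K\leq G$. Let $K_1$ be the subgroup generated by $\{g\in K:\|g\|_\Lambda\leq t^{-150}\}$. Then there is a homomorphism $\tau\colon K\to\T^r$, with $r<4d_*$, such that $\|g\|_\Lambda\leq t^{150}\tn{\tau(g)}$ for all $g\in K_1$.
\end{proposition}
\begin{proof}
We may assume $0\in\Lambda$. Set $Q=\lceil t^{20}\rceil$ and $J=\lceil 2\log_2Q\rceil\leq 43t$. Then $Q>240Jt^2$ and $Q^7\leq t^{150}$. Let $\Delta$ be the set of sums of $J$ elements of $\Lambda$.

Choose a longest sequence $\gamma_1,\ldots,\gamma_j\in\Delta$ with no nontrivial integer relation $\sum a_i\gamma_i=0$ in which all $|a_i|<Q$. If $j\geq 2d_*$, then the sums $\sum_{i\leq 2d_*}a_i\gamma_i$ with $0\leq a_i<Q$ are distinct and $QJt^2$-Lipschitz. By \eqref{eq:count} this gives $Q^2\leq 240QJt^2$, which is false. So $j<2d_*$, and in particular $jJ<Q$. By maximality, for each $\chi\in\Delta$ we can fix a relation
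\[
q_\chi\chi=\sum_ia_{\chi,i}\gamma_i,\qquad 1\leq q_\chi<Q,\quad|a_{\chi,i}|<Q,
\]
where for $\chi=\gamma_i$ we use $\gamma_i=\gamma_i$. Let $\cK\leq\T^\Delta$ be the group of solutions $z$ to
\begin{align}
q_\chi z_\chi&=\sum_ia_{\chi,i}z_{\gamma_i}&&(\chi\in\Delta),\label{eq:r1}\\
z_{\chi+\chi'}&=z_\chi+z_{\chi'}&&(\chi,\chi',\chi+\chi'\in\Delta).\label{eq:r2}
\end{align}
Evaluation gives a homomorphism $\iota\colon K\to\cK$. The map $z\mapsto(z_{\gamma_i})_i$ has finite kernel on $\cK$, so the identity component $\cK^0$ is a torus of dimension at most $j$.

In each equation, the absolute values of the coefficients sum to at most $Q^2$. So if $z\in\cK$ and $\tn{z}<Q^{-2}$, then the smallest lift of $z$ to $\R^\Delta$ solves the equations over $\R$, and hence $z\in\cK^0$. Since $\tn{\iota(g)}\leq J\|g\|_\Lambda$, it follows that $\iota(K_1)\seq\cK^0$.

Let $F=\{z\in\cK^0:z_{\gamma_i}=0\text{ for all }i\}$. This is a finite subgroup of $\cK^0$, so $F$ and its dual $\widehat F$ can be generated by $j$ elements. By \eqref{eq:r2}, $\widehat F$ is also generated by the set $X$ of coordinate maps $z\mapsto z_\chi$ with $\chi\in\Lambda$. By \eqref{eq:r1} and \eqref{eq:r2}, any sum of at most $J$ elements of $X$ has order less than $Q$.

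\medskip
\noindent\emph{Claim}: The exponent of $\widehat F$ is less than $Q^2$.

\noindent\emph{Proof}: Otherwise, we can greedily choose at most $J$ elements of $X$ whose orders have least common multiple $E\geq Q^2$. Let $x$ be the sum of a uniformly random subset of them. If $p^a>1$ is the exact power of a prime $p$ dividing $E$, then the elements of order not divisible by $p^a$ form a subgroup, which omits one of the chosen elements. So $p^a$ divides the order of $x$ with probability at least $1/2$. Thus $\E\log\operatorname{ord}(x)\geq\frac12\log E\geq\log Q$, a contradiction.\hfill$\dashv$

\medskip
Now $|\widehat F|\leq Q^{2j}\leq 2^{jJ}$, so $\widehat F$ is generated by at most $jJ$ elements of $X$. Every element of $\widehat F$ is therefore a sum of at most $jJQ^2$ elements of $X$. Hence there are $\zeta_1,\ldots,\zeta_j\colon\T^\Delta\to\T$, each a sum of at most $jJQ^2$ coordinate maps, whose restrictions generate $\widehat F$. Let
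\[
\tau=(\gamma_1,\ldots,\gamma_j,\zeta_1\circ\iota,\ldots,\zeta_j\circ\iota).
\]

Fix $g\in K_1$, and put $z=\iota(g)$ and $x=\tn{\tau(g)}$. We may assume $x<Q^{-7}$. By \eqref{eq:r1}, there is $\omega\in\T^\Delta$ such that $\tn{z-\omega}\leq Q^2x$ and $q_\chi\omega_\chi=0$ for all $\chi$. In particular $\omega_{\gamma_i}=0$, and $\omega$ satisfies \eqref{eq:r1}. It also satisfies \eqref{eq:r2}, since $\omega_{\chi+\chi'}-\omega_\chi-\omega_{\chi'}$ has order less than $Q^3$ and norm at most $3Q^2x<Q^{-3}$. Thus $z-\omega\in\cK$, and being small it lies in $\cK^0$. So $\omega\in F$. Finally, $\zeta_i(\omega)$ has order less than $Q^2$ and norm at most $(1+jJQ^4)x<Q^{-2}$, so it vanishes for each $i$. Therefore $\omega=0$, and $\|g\|_\Lambda\leq Q^2x$.
\end{proof}

Next we pass from invariance to structure. Arguments of this type appear in \cite{Sisask} and \cite{CT}. The version below loses only a constant factor in the error.

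\begin{lemma}\label{lem:SR}
Let $H\leq G$, $t\geq 1$, and $0<\eta\leq 1$. Suppose $\tau\colon H\to\T^r$ is a homomorphism and $\ell(h)\leq\eta/8+t\tn{\tau(h)}$ for all $h\in H$. Then the Bohr neighborhood $B$ defined by $\tau$ and $\delta=\big(\frac{\eta}{32(r+1)t}\big)^2$ $\eta$-regularizes $A$.
\end{lemma}
\begin{proof}
Clearly $B\seq S_\eta$, so by \eqref{eq:avg} only structure needs proof. Cutting $\T^r$ into $\lceil 1/x\rceil^r$ equal half-open cubes shows that $\mu_H(\tn{\tau}<x)\geq(x/2)^r$ for $0<x\leq 1$. Apply Lemma \ref{lem:smooth} to $\tn{\tau(\cdot)}$, with $a=2$, $b=r+1$, and $\xi=\eta/(8t)$. Then $s\delta=1/2$. The function $\alpha(g)=\sum_{h\in H}\nu(h)f(gh)$ satisfies
\[
\|\alpha-f\|_1\leq\E_\nu\ell\leq\eta/4,
\]
and Lemma \ref{lem:smooth}$(b)$ gives $\alpha(gh)\geq\alpha(g)/2$ for all $g\in G$ and $h\in B$.

Using left cosets of $H$ and cubes of side at most $\delta$, partition $G$ into at most $[G:H](2/\delta)^r$ sets $Y$, such that $Y\seq gB$ for every $g\in Y$. From each part meeting $\{\alpha\geq 1/2\}$ choose a point $g$ with $\alpha(g)\geq 1/2$, and let $D$ be the union of the resulting sets $gB$. Then $\{\alpha\geq 1/2\}\seq D\seq\{\alpha\geq 1/4\}$. So $|\alpha-f|\geq 1/4$ on $A\smd D$, and $\mu(A\smd D)\leq\eta$.
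\end{proof}

\begin{corollary}\label{cor:Bohr}
Given $0<\eta\leq 1/2$, set $\xi=\eta/128$ and $t=480d_*^2/\xi^2$. Suppose $\Lambda$ is a set of $t$-Lipschitz characters of $K\leq G$, and the other irreducible representations of $K$ have total weight at most $4\xi$. Let $H\leq K$ be generated by elements $g$ with $\|g\|_\Lambda\leq t^{-150}$. Then some $(\delta,r)$-Bohr neighborhood in $H$, with $r<4d_*$ and $(\eta/d_*)^C\leq\delta\leq 1$, $\eta$-regularizes $A$.
\end{corollary}
\begin{proof}
Take $\tau$ from Proposition \ref{prop:rank}. By \eqref{eq:ell}, $\ell(h)\leq\eta/8+4\pi t^{150}\tn{\tau(h)}$ for all $h\in H$. Now apply Lemma \ref{lem:SR}.
\end{proof}

\section{Structure and regularity: the general case}\label{sec:gen}

To obtain characters from Theorem \ref{thm:key}, we use the classical commutator argument from the Bieberbach--Frobenius proof of Jordan's theorem.

\begin{fact}\label{fact:Jordan}
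A finite group of unitary matrices generated by elements $h$ with $\|h-1\|_{\op}\leq 1/4$ is abelian.
\end{fact}
\begin{proof}
We may assume the group is irreducible. If it is not scalar, choose a nonscalar element $g$ with $\|g-1\|_{\op}$ minimal. This minimum is at most $1/4$, so $\operatorname{tr}g\neq 0$. For a generator $h$ we have
\[
\|hgh^{-1}g^{-1}-1\|_{\op}\leq 2\|h-1\|_{\op}\|g-1\|_{\op}<\|g-1\|_{\op}.
\]
So $hgh^{-1}$ is a scalar multiple of $g$, and comparing traces gives $hgh^{-1}=g$. Thus $g$ is central, which contradicts Schur's Lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\xi$ and $t$ be as in Corollary \ref{cor:Bohr}, and apply Theorem \ref{thm:key} with this $\xi$. Put $\theta=t^{-150}$, $K=\langle U_{1/4}\rangle$, and $H=\langle U_\theta\rangle\leq K$. Since $U_\theta$ is conjugation-invariant, $H$ is normal in $G$. Since $t\leq M^C$, its index is at most $1/\mu(U_\theta)\leq M^{CM}$.

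By Fact \ref{fact:Jordan}, each $\rho\in\cR$ restricts to a direct sum of characters of $K$. Let $\Lambda_0$ be the set of characters arising in this way. The sum of their isotypic components in $L^2(G)$ contains the $\rho$-isotypic component for every $\rho\in\cR$. So the irreducible representations of $K$ outside $\Lambda_0$ have total weight at most $3\xi$. Let $\Lambda$ be the set of $t$-Lipschitz members of $\Lambda_0$. By Corollary \ref{cor:Lip}, the weight outside $\Lambda$ is at most $4\xi$.

If $g\in U_\theta$ and $\chi\in\Lambda$, then $e^{2\pi i\chi(g)}$ is an eigenvalue of $\rho(g)$ for some $\rho\in\cR$. Hence $\|g\|_\Lambda\leq\theta$, and Corollary \ref{cor:Bohr} applies.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:sharp}]
The atoms of the Boolean algebra generated by the sets $gAh$ are the cosets of the normal subgroup
\[
\{u\in G:f(xuy)=f(xy)\text{ for all }x,y\in G\}.
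\]
We may work in the quotient by this subgroup and pull back, so the Boolean algebra condition is automatic.

Apply Theorem \ref{thm:main} with $(d,d_*)=(k,2^k)$ and $\eta=\epsilon^2/3$. The logarithms of $m$, $r+1$, and $1/\delta$ are all $O(k2^k\epsilon^{-2}\log(2^k/\epsilon))$. Let $Z$ be the union of $A\smd D$ and the exceptional set in $(ii)$. Then $\mu(Z)\leq\epsilon^2/3+\epsilon/3<\epsilon$, and both conditions of Theorem \ref{thm:CPT} hold.

If $G$ is abelian we also need $H=G$. In this case take $\xi,t$ as in Corollary \ref{cor:Bohr}, and let the coordinates of $\tau$ be all the $t$-Lipschitz characters of $G$. By Corollary \ref{cor:Lip} and \eqref{eq:ell}, we have $\ell(g)\leq\eta/8+4\pi\tn{\tau(g)}$. So Lemma \ref{lem:SR} gives a Bohr neighborhood in $G$ that $\eta$-regularizes $A$. By \eqref{eq:count}, the logarithms of its rank and inverse width are $O(2^k\log(2^k/\epsilon))$. Define $Z$ as before.
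\end{proof}

\section{Lower bounds}\label{sec:lower}

Conant \cite[Section 2]{Conant} observed that alternating groups force factorial index in the nonabelian Bogolyubov lemma. Our examples use two layers of simple groups, each of which contributes a factor of $1/\epsilon$.

Let $Q$ be a nonabelian finite simple group acting faithfully and transitively on $\Omega$, and let $v\geq 5$. The wreath product $G=\Alt(v)\wr_\Omega Q$ acts on $\Omega\times[v]$, permuting the \textbf{blocks} $\{\omega\}\times[v]$. Let $N=\Alt(v)^\Omega$ be its base group.

\begin{lemma}\label{lem:wreath}
Suppose $A\seq G$ is $k$-NIP. Assume the density of $A$ lies in $[\epsilon,1-\epsilon]$ in $G$, and also in at least $\epsilon|Q|$ cosets of $N$. Then $\log n(k,\epsilon)\geq c|\Omega|v\log v$.
\end{lemma}
\begin{proof}
The group $N$ is a minimal normal subgroup with trivial centralizer, and $G/N$ is simple. So the normal subgroups of $G$ are $1$, $N$, and $G$. They are perfect, so in Theorem \ref{thm:CPT} we must have $B=H$. By hypothesis, the regularity condition fails for $H=G$ and for $H=N$. Hence $n(k,\epsilon)\geq|G|\geq(v!/2)^{|\Omega|}$.
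\end{proof}

In both examples we set $u=\lfloor 1/\epsilon\rfloor$, choose $X,Y\seq\Omega\times[v]$, and put
\[
A=\{g\in G:gY\cap X\neq\emptyset\}.
\]
Thus $x\in gA$ if and only if $xY$ meets $gX$.

\begin{proposition}\label{prop:low1}
If $k\geq 4$ and $\epsilon\leq 1/5$, then $\log n(k,\epsilon)\geq c2^k\epsilon^{-2}\log(2^k/\epsilon)$.
\end{proposition}
\begin{proof}
Let $Q=\Alt(u)$ act on $\Omega=[u]$. Let $b=2^{k-3}$ and $v=bu$, and put
\[
X=\{(1,1)\}\cup(\{2\}\times[v]),\qquad Y=\{1\}\times[b].
\]
In the coset of $N$ over $q\in Q$, the density of $A$ is $1/u$ if $q(1)=1$, is $1$ if $q(1)=2$, and is $0$ otherwise. So $\mu(A)=1/u+1/u^2$, and the density hypotheses of Lemma \ref{lem:wreath} hold. It remains to show that $A$ is $k$-NIP.

Suppose $x_1,\ldots,x_k$ are shattered by left translates of $A$. Each $x_iY$ lies in a single block. Some $gX$ meets all of these sets, so they occupy at most two blocks. Every $gX$ is empty or full on all blocks but one, so there cannot be two blocks that each contain two of the sets. We may therefore assume $x_1Y,\ldots,x_{k-1}Y$ lie in one block. If $gX$ meets $x_1Y$, then its intersection with this block is the whole block or a point of $x_1Y$. Thus at most $b+1$ traces on $\{x_1,\ldots,x_{k-1}\}$ contain $x_1$. But $b+1<2^{k-2}$, a contradiction.
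\end{proof}

To gain the last factor of $k$, we spread $X$ and $Y$ over many blocks in general position.

\begin{proposition}\label{prop:low2}
If $k\geq 8$ and $\epsilon\leq 2^{-Ck}$, then $\log n(k,\epsilon)\geq ck2^k\epsilon^{-2}\log(1/\epsilon)$.
\end{proposition}
\begin{proof}
Let $a=\lfloor k/8\rfloor$ and $b=2^{k-2}$. By Bertrand's postulate, there is a prime $p$ such that $Q=\PSL_2(p)$ satisfies $\epsilon\leq ab/|Q|\leq 9\epsilon$.

Following Margulis \cite{Margulis}, consider the matrices $\mathsf s=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\mathsf t=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$, which freely generate a free group. The conjugates $\mathsf s^l\mathsf t\mathsf s^{-l}$, for $1\leq l\leq 2a+b$, are free generators of a subgroup. A nonempty reduced word of length at most $8$ in them is an integer matrix other than $\pm1$, with entries of size $2^{O(k)}$. Since $p\geq c\epsilon^{-1/3}$, it remains nontrivial in $Q$ if $C$ is large. So $Q$ contains disjoint sets $I_1,I_2,J$, of sizes $a,a,b$, whose elements satisfy no nontrivial relation of length at most $8$. Let $I=I_1\cup I_2$.

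Let $Q$ act on $\Omega=Q$ by left multiplication. Take $v=u$, and put
\[
X=(I_1\times\{1\})\cup(I_2\times[v]),\qquad Y=J\times\{1\}.
\]
The elements $ij^{-1}$, for $i\in I$ and $j\in J$, are distinct. So a left translate of $I$ and a left translate of $J$ share at most one point. In the coset over $q$, the density of $A$ is $1/u$ if $q\in I_1J^{-1}$, is $1$ if $q\in I_2J^{-1}$, and is $0$ otherwise. The density hypotheses of Lemma \ref{lem:wreath} follow. As $|\Omega|\geq ab/(9\epsilon)$, it again suffices to show that $A$ is $k$-NIP.

Suppose $x_1,\ldots,x_k$ are shattered, and let $q_1,\ldots,q_k$ be their images in $Q$. First assume all the $q_l$ are equal. If $gX$ meets $x_1Y$, then it meets exactly one block indexed by $q_1J$, either in the whole block or in a point of $x_1Y$. In the first case the trace of $gA$ is everything, and in the second it is determined by the point. So $2^{k-1}\leq b+1$, which is false.

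We may now assume $q_1\neq q_2$. Suppose $x_1,x_2\in gA$, and let $q$ be the image of $g$. Then $q=q_1ji^{-1}=q_2j'(i')^{-1}$ for some $i,i'\in I$ and $j,j'\in J$. Hence
\[
q_1^{-1}q_2=ji^{-1}i'(j')^{-1}.
\]
After reduction, this is a nonempty word beginning with $j$. Distinct reduced words of length at most $4$ take distinct values, so $j$ is determined by $q_1$ and $q_2$. This leaves at most $2a$ possibilities for $q$.

Fix one of them. For $i\in I$, let $k_i$ be the number of $l$ such that $qi\in q_lJ$, so that $\sum k_i\leq k$. The trace of $gA$ on these $k_i$ elements $x_l$ is full if $i\in I_2$. It has at most $k_i+1$ possible values if $i\in I_1$, since $gX$ and each of these sets $x_lY$ have exactly one point in the block $qi$. Counting the traces that contain $x_1$ and $x_2$, we obtain
\[
2^{k-2}\leq 2a\,(1+k/a)^a\leq(k/4)\,9^{k/8}<2^{k-2},
\]
a contradiction.
\end{proof}

These propositions give the lower bounds in Theorem \ref{thm:sharp}. For $4\leq k<8$, Proposition \ref{prop:low1} already has the required order.

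\section{Polynomial bounds without normality}\label{sec:poly}

A finite set $S=S^{-1}$ containing $1$ is a \textbf{$\kappa$-approximate group} if $S^2\seq XS$ for some symmetric $X\seq S^3$ of size at most $\kappa$.

\begin{fact}[{\cite[Theorem 1.6]{BGT}}]\label{fact:BGT}
If $S\seq G$ is a $\kappa$-approximate group, then there are $N_0\trianglelefteq G_0\leq G$ such that $N_0\seq S^4$, the quotient $G_0/N_0$ is nilpotent of class $O_\kappa(1)$, and $S$ is covered by $O_\kappa(1)$ left cosets of $G_0$.
\end{fact}

We apply this at a scale where the stabilizers have bounded growth, as in \cite{AFZ,Conant,CT}. The new step is the passage from nilpotent to abelian at polynomial cost.

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Let $\xi$ and $t$ be as in Corollary \ref{cor:Bohr}. If $|S_{5x}|>25^{d_*}|S_x|$ for each of $x=5^{-2}\xi,\ldots,5^{-j-1}\xi$, then \eqref{eq:ball} gives $5^j\leq 150/\xi$. So there is $x\in[c\xi^2,\xi/25]$ with $|S_{5x}|\leq 25^{d_*}|S_x|$. A maximal set $X\seq S_{4x}$ for which the translates $gS_x$, $g\in X$, are disjoint has size at most $25^{d_*}$, and satisfies $S_{4x}\seq XS_{2x}$. Discarding the translates that miss $S_{2x}^2$ and symmetrizing, we see that $S_{2x}$ is an $O_{d_*}(1)$-approximate group. By Fact \ref{fact:BGT} and \eqref{eq:ball}, there are $N_0\trianglelefteq G_0\leq G$ such that
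\[
N_0\seq S_\xi,\qquad[G:G_0]=O_{d_*}(\eta^{-2d_*}),
\]
and $G_0/N_0$ is nilpotent of class $s=O_{d_*}(1)$.

Set $y=2^{-s-1}/(10t)$. For $K\leq G_0$, let $P(K)$ be the largest size of a $y$-separated subset of $K$. Choose $K\leq G_0$ minimizing $[G_0:K]P(K)^3$. Then
\[
[G_0:K]\leq P(G_0)^3\leq(30/y)^{3d_*}=O_{d_*}(\eta^{-6d_*}).
\]
Let $U=S_y\cap K$.

\medskip
\noindent\emph{Claim 1}: $U$ generates $K$, and the image of $U$ in any quotient of $K$ of order $q$ has size at least $q^{2/3}$.

\noindent\emph{Proof}: Suppose $K'\leq K$, and $g_1,\ldots,g_l\in K$ satisfy $K'g_i^{-1}g_jK'\cap U=\emptyset$ for $i\neq j$. Translating a separated subset of $K'$ by each $g_i$ shows that $P(K)\geq lP(K')$. By minimality, $l^3\leq[K:K']$. If $K'=\langle U\rangle$ we can take $l=[K:K']$, and so $K'=K$. If $K'$ is normal of index $q$, and $\bar U$ is the image of $U$ in $K/K'$, then a greedy choice gives $l\geq q/|\bar U|$.\hfill$\dashv$

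\medskip
\noindent\emph{Claim 2}: Every $t$-Lipschitz irreducible representation $\rho$ of $K$ that is trivial on $N_0\cap K$ is one-dimensional.

\noindent\emph{Proof}: Otherwise $\rho(K)$ is nilpotent of class $j$, with $2\leq j\leq s$. The iterated commutator $\rho([g_1,\ldots,g_j])$ is central in $\rho(K)$, hence scalar, and is a homomorphism in each variable. Since $U$ generates $K$, there are $u_1,\ldots,u_{j-2}\in U$ such that
\[
\beta(g,h)=\rho([u_1,\ldots,u_{j-2},g,h])
\]
is not identically $1$. The commutator is a word of length at most $2^{s+1}$. So for $g,h\in U$, the Lipschitz condition gives $|\beta(g,h)-1|\leq 2^{s+1}ty=1/10$.

Factoring out the left and right kernels of $\beta$, we obtain a perfect pairing of two abelian quotients of $K$, of the same order $q\geq 2$. Its $q\times q$ matrix has orthogonal rows, and so has operator norm $\sqrt q$. If $U_1,U_2$ are the images of $U$ in these quotients, then
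\[
0.9\,|U_1||U_2|\leq\Big|\sum_{g\in U_1,\,h\in U_2}\beta(g,h)\Big|\leq\sqrt{q|U_1||U_2|}.
\]
By Claim 1, $0.81\,q^{4/3}\leq q$. So $q<2$, a contradiction.\hfill$\dashv$

\medskip
The irreducible representations of $K$ that are nontrivial on $N_0\cap K$ have total weight $\frac12\E_{g\in N_0\cap K}\ell(g)\leq\xi$. Let $\Lambda$ be the set of $t$-Lipschitz characters of $K$. By Claim 2 and Corollary \ref{cor:Lip}, the weight outside $\Lambda$ is at most $2\xi$. Let $H$ be generated by $S_{t^{-151}}\cap K$. Its generators satisfy $\|g\|_\Lambda\leq t^{-150}$, and $[K:H]\leq(30t^{151})^{d_*}$ by \eqref{eq:ball}. So $H$ has the required index, and Corollary \ref{cor:Bohr} provides $B$. Finally, $|B|\geq(\delta/2)^r|H|$, as in the proof of Lemma \ref{lem:SR}.
\end{proof}

\begin{remark}\label{rem:box}
Let $G=(\Z/p\Z)^j$ and $A=\{0,\ldots,\lfloor p/4\rfloor\}^j$, where $\eta$ is small in terms of $j$, and the prime $p$ is large in terms of $j$ and $\eta$. A shattered set lies in a translate of $A$, in which the other translates cut out boxes. So we may take $d=d_*=2j$. We have $\ell(g)\geq\Omega_j(\tn{g/p})$, and hence any $B$ that $\eta$-regularizes $A$ has density $O_j(\eta^j)$. Moreover, $S_\eta$ contains no nontrivial subgroup, so the homomorphism defining $B$ is injective. If $[G:H]<p$ then $H=G$, and this forces $r\geq j$. Thus neither the density exponent in Theorem \ref{thm:poly}, nor the rank in Theorems \ref{thm:main} and \ref{thm:poly}, can be reduced below $\lfloor d_*/2\rfloor$.
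\end{remark}

\end{document}
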